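\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}_0}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title{Graded T-Duality, Jacobi Forms and the Hori Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Han and Mathai that
the {\em graded Hori maps} of a T-dual pair compose to minus the Euler
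operator and carry Jacobi forms to Jacobi forms. The first statement comes
from the cancellation of the two Hori kernels, and the second from a count
of degrees. No form is split into components along the fibre. We also show
that the weights must be indexed by an integer: with the index reduced
modulo $2$, the odd case of the original statement is false.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

T-duality relates two circle bundles with flux, $(Z,H)$ and
$(\hat Z,\hat H)$, over a common base. Bouwknegt, Evslin and Mathai
\cite{BEM} showed that their twisted cohomologies are identified by the Hori
map, a fibre integral with kernel $e^{-A\wedge\hat A}$, where $A$ and
$\hat A$ are connections on the two bundles.

In the study of elliptic genera with flux, all the multiples $mH$,
$m\in\Z$, occur together. Han and Mathai \cite{HM21} record the level $m$ by
a power of $y=e^{-2\pi\sqrt{-1}z}$, and collect the Hori maps of all levels
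into the {\bf graded Hori map} $LT$ and its dual $\widehat{LT}$. Their main
result \cite[Theorem 2.2]{HM21} has two parts. First, both composites of
these maps equal $-y\frac{\partial}{\partial y}$, so the maps are
isomorphisms away from level zero. Second, the maps respect the Jacobi
property. The result has since been carried over to double loop spaces
\cite{HM24}, and its first part to loop spaces and sphere mapping spaces
\cite{HM25,HM26}.

The proof in \cite{HM21} writes each coefficient as $F_m+G_mA$, follows the
two components through both maps with signs depending on parity, extracts a
Jacobi property for each component, and reassembles them. Coloma, Fiorenza
and Landi \cite{CFL} gave a second treatment. They construct algebraic
models of the two gerbes, identify each with a direct sum of two components,
and find that the graded Hori map becomes an antidiagonal matrix with entries
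$1$ and a derivative.

We keep the forms whole and work with the kernel. If $\iota$ and
$\hat\iota$ are the contractions with the generators of the two circles, the
first part of the theorem is the line
\[
\hat\iota\,e^{mA\wedge\hat A}\,\iota\,e^{-mA\wedge\hat A}\,\omega
=\hat\iota\,(\iota\omega-m\hat A\wedge\omega)=-m\omega .
\]
For the second part, the kernel acts on a series as
$1+\frac{A\wedge\hat A}{2\pi\sqrt{-1}}\frac{\partial}{\partial z}$. Its
second term adds two to the degree and one to the weight, which is exactly
the ratio that the Jacobi property prescribes. This step does not even
require invariant forms.

The ingredients have precedents. Conjugating a contraction by the
exponential of a $2$-form is the $B$-field transform, which Cavalcanti and
Gualtieri apply to T-duality in \cite{CG}. Fibre integration is treated as a
contraction in \cite{HM25}, among other places. In \cite{CFL} the kernel
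appears as a shift of a degree $2$ variable, and it is noted there that
$\partial/\partial z$ raises the weight of an index $0$ Jacobi form by one.
Our contribution is to obtain the whole theorem from these facts directly,
without components, matrices or algebraic models.

One clause of the original statement needs a correction. The weight in
degree $p$ is taken in \cite{HM21} to be $\frac{p+\bar k}{2}$, where $\bar k$
is the parity. We use $\frac{p+k}{2}$ with $k\in\Z$, and prove that the
graded Hori maps send $k$ to $k+1$. For even forms this contains the original
assertion as printed. For odd forms it contains the original assertion
provided that $1+1$ is not reduced to $0$ in the weight. With that reduction
the assertion is false, and we give a counterexample. Everything else in
\cite[Theorem 2.2]{HM21} is proved as stated. Statements and numbering from
\cite{HM21} refer to its arXiv text.

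The paper has three sections. Section \ref{review} fixes the T-duality data
and the Hori maps. Section \ref{Jacobi} states and proves the main result,
Theorem \ref{main}. Section \ref{odd} contains the counterexample. The
Appendix proves the standard fact, taken for granted in \cite{HM21}, that
twisted classes have invariant representatives.

\section{Review of the Hori maps}\label{review}

Let $\T$ and $\hat\T$ be two copies of $\R/\Z$. Let $Z\to X$ and
$\hat Z\to X$ be principal bundles for these groups, with connections $A$ and
$\hat A$ and invariant closed $3$-forms $H$ and $\hat H$. Forms are complex
valued, and pullbacks to the correspondence space $Z\times_X\hat Z$ are not
written. As in \cite{BEM,HM21}, the data of a {\bf T-dual pair} are chosen so
that
\begin{equation}\label{flux}
\hat H-H=d(A\wedge\hat A)\qquad\text{on } Z\times_X\hat Z .
\end{equation}
This is the only property of T-dual pairs that we use. It is unchanged when
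the hatted and unhatted data are exchanged, so each statement below needs to
be proved on one side only.

On $Z\times_X\hat Z$, let $\iota$ and $\hat\iota$ be the contractions with
the generators of $\T$ and $\hat\T$. Thus $\iota A=\hat\iota\hat A=1$, while
$\iota$ kills forms from $\hat Z$ and $\hat\iota$ kills forms from $Z$. The
fibre integral $\int_\T$ averages a form over $\T$ and then applies $\iota$,
producing a form on $\hat Z$. It lowers the degree by one, anticommutes with
$d+m\hat H$, and equals $\iota$ on $\T$-invariant forms. The integral
$\int_{\hat\T}$ is defined in the same way.

For $m\in\Z$, the {\bf level $m$ Hori maps} are
\begin{equation}\label{hori}
T_m\omega=\int_\T e^{-mA\wedge\hat A}\,\omega,\qquad
\hat T_m\eta=\int_{\hat\T}e^{mA\wedge\hat A}\,\eta,
\end{equation}
for forms $\omega$ on $Z$ and $\eta$ on $\hat Z$. The form $T_m\omega$ is
$\hat\T$-invariant, because its integrand is. By \eqref{flux},
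\[
(d+m\hat H)\,e^{-mA\wedge\hat A}=e^{-mA\wedge\hat A}\,(d+mH),
\qquad\text{so}\qquad (d+m\hat H)\,T_m=-T_m\,(d+mH).
\]
Hence $T_m$ induces a map
$H^{\bar k}(Z,mH)\to H^{\overline{k+1}}(\hat Z,m\hat H)$ of twisted
cohomologies, where $\bar k=k \bmod 2$. Every twisted class has an invariant
representative (Lemma \ref{inv}), so this is the map defined in \cite{HM21}
by means of invariant forms.

\section{Graded Hori maps and the Jacobi property}\label{Jacobi}

Let $\bH$ be the upper half plane, $\Gamma\subseteq SL(2,\Z)$ a subgroup of
finite index, and $L$ an integral lattice preserved by $\Gamma$. Consider a
function $J(z,\tau)$ on $\C\times\bH$ with values in the forms on a manifold,
holomorphic outside a thin singular set where it is left undefined. It is a
{\bf Jacobi form} of weight $s$ and index $0$ over $L\rtimes\Gamma$
(cf. \cite{EZ,HM21}) if
\begin{equation}\label{laws}
J\Big(\frac{z}{c\tau+d},\frac{a\tau+b}{c\tau+d}\Big)=(c\tau+d)^sJ(z,\tau),
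\qquad J(z+\lambda\tau+\mu,\tau)=J(z,\tau)
\end{equation}
for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$
and $(\lambda,\mu)\in L$.

For a manifold $M$ with flux $H$, write $\acal^{\bar k}(M)_{(d+mH)-cl}$ for
the functions of $\tau\in\bH$, holomorphic off a set of isolated points,
whose values are $(d+mH)$-closed forms of parity $\bar k$. A superscript
$\T$ indicates invariant values. Write $\hh^{\bar k}(M,mH)$ for such
functions with values in $H^{\bar k}(M,mH)$. These spaces are modules over
the ring $H(\bH)$ of holomorphic functions on $\bH$.

Put $y=e^{-2\pi\sqrt{-1}z}$. For $k\in\Z$, let $\JJ^k(M,H;L,\Gamma)$ be the
abelian group of series in $y$, with $m$-th coefficient in
$\hh^{\bar k}(M,mH)$, that have a representative
\[
\sum_{m\in\Z}\omega_m(\tau)y^m,\qquad
\omega_m\in\acal^{\bar k}(M)_{(d+mH)-cl},
\]
whose degree $p$ component, for each $p\equiv k \pmod 2$, is the expansion of
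a Jacobi form of weight $\frac{p+k}{2}$ and index $0$ over $L\rtimes\Gamma$.
The groups $\JJ^{\bar0}$ and $\JJ^{\bar1}$ of \cite{HM21} are the cases $k=0$
and $k=1$.

\begin{remark}\label{conv}
The series may be finite or infinite; all our maps act on one coefficient at
a time and respect either choice. An expansion may be a Laurent expansion in
$y$, at $y=0$ or on an annulus. It may also be taken first in powers of
$q=e^{2\pi\sqrt{-1}\tau}$ or a root of $q$, and then at $y=0$, as for the
Witten gerbe modules of \cite{HM21}. Fix any one of these conventions. We use
only that an expansion determines its function, and that expanding commutes
with sums, with $\partial/\partial z$, and with continuous linear maps of
forms that are independent of $(z,\tau)$.
\end{remark}

The {\bf graded Hori maps} of a T-dual pair are
\begin{equation}
LT_*\Big(\sum_m\omega_my^m\Big)=\sum_m(T_m\omega_m)\,y^m,\qquad
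\widehat{LT}_*\Big(\sum_m\eta_my^m\Big)=\sum_m(\hat T_m\eta_m)\,y^m .
\end{equation}
The maps they induce on series of cohomology classes are denoted by $LT$ and
$\widehat{LT}$. Since $T_m$ and $\hat T_m$ are continuous, linear and
independent of $\tau$, all four maps preserve holomorphy and are
$H(\bH)$-linear.

\begin{theorem}\label{main}
{\rm (i)} One has
\begin{equation}\label{euler}
\widehat{LT}\circ LT=-y\frac{\partial}{\partial y}
=-\frac{\sqrt{-1}}{2\pi}\frac{\partial}{\partial z},\qquad
LT\circ\widehat{LT}=-y\frac{\partial}{\partial y}
=-\frac{\sqrt{-1}}{2\pi}\frac{\partial}{\partial z},
\end{equation}
and the same identities hold for $LT_*$ and $\widehat{LT}_*$ on series of
invariant forms. In particular,
\begin{align*}
LT_*&:\bigoplus_{m\neq0}\acal^{\bar k}(Z)^{\T}_{(d+mH)-cl}\cdot y^m
\longrightarrow
\bigoplus_{m\neq0}\acal^{\overline{k+1}}(\hat Z)^{\hat\T}_{(d+m\hat H)-cl}
\cdot y^m,\\
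\widehat{LT}_*&:\bigoplus_{m\neq0}
\acal^{\bar k}(\hat Z)^{\hat\T}_{(d+m\hat H)-cl}\cdot y^m
\longrightarrow
\bigoplus_{m\neq0}\acal^{\overline{k+1}}(Z)^{\T}_{(d+mH)-cl}\cdot y^m
\end{align*}
are isomorphisms of $H(\bH)$-modules, as are $LT$ and $\widehat{LT}$ on the
nonzero levels.

{\rm (ii)} For every $k\in\Z$, the graded Hori maps restrict to homomorphisms
of abelian groups
\begin{align*}
LT&:\JJ^k(Z,H;L,\Gamma)\longrightarrow\JJ^{k+1}(\hat Z,\hat H;L,\Gamma),\\
\widehat{LT}&:\JJ^k(\hat Z,\hat H;L,\Gamma)\longrightarrow
\JJ^{k+1}(Z,H;L,\Gamma).
\end{align*}
\end{theorem}

\begin{proof}
(i) Let $\omega$ be an invariant form on $Z$. Since $\iota$ is a derivation
with $\iota(A\wedge\hat A)=\hat A$, and $\hat\iota$ kills the forms $\omega$
and $\iota\omega$ from $Z$,
\begin{equation}\label{cancel}
\hat T_mT_m\omega
=\hat\iota\,e^{mA\wedge\hat A}\,\iota\,e^{-mA\wedge\hat A}\,\omega
=\hat\iota\,(\iota\omega-m\hat A\wedge\omega)=-m\omega .
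\end{equation}
By symmetry $T_m\hat T_m=-m$ on invariant forms, and by Lemma \ref{inv} both
identities hold in cohomology. Both differential operators in \eqref{euler}
multiply $y^m$ by $-m$, so \eqref{euler} follows. For $m\ne0$ the inverse of
$T_m$ is $-\hat T_m/m$.

(ii) Represent an element of $\JJ^k(Z,H;L,\Gamma)$ by the expansion of
$J=\sum_pJ^{[p]}$, where $J^{[p]}$ has degree $p$ and weight $\frac{p+k}2$.
Put $\kappa=\frac{A\wedge\hat A}{2\pi\sqrt{-1}}$. As $\kappa^2=0$, we have
$e^{-mA\wedge\hat A}y^m=(1+\kappa\,\partial_z)y^m$. Therefore $LT_*$ of the
representative is the expansion of $\int_\T(1+\kappa\,\partial_z)J$, whose
degree $p$ component is
\begin{equation}\label{count}
\int_\T\Big(J^{[p+1]}+\kappa\wedge\partial_zJ^{[p-1]}\Big).
\end{equation}
Differentiating \eqref{laws} shows that $\partial_z$ raises the weight by
one, so both terms have weight $\frac{p+k+1}{2}$ and index $0$. The laws
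\eqref{laws} are linear, so \eqref{count} satisfies them with the same
weight, as required. The dual statement follows by symmetry.
\end{proof}

\begin{remark}
By Taylor's formula, the function that appears in the proof is
\[
\int_\T J\Big(z+\frac{A\wedge\hat A}{2\pi\sqrt{-1}},\,\tau\Big).
\]
Thus the graded Hori map translates the elliptic variable by a $2$-form and
then integrates over the fibre. The translation preserves $k$, and the
integral raises it by one. This translation is the counterpart, in the
variable $z$, of the shift of the degree $2$ generator in
\cite[Section 3]{CFL}.
\end{remark}

\section{The weight in the odd case}\label{odd}

Part (ii) of \cite[Theorem 2.2]{HM21} is written as
$LT(\JJ^{\bar k})\subseteq\JJ^{\overline{k+1}}$, together with its dual. For
$\bar k=0$ this is Theorem \ref{main}(ii) with $k=0$. For $\bar k=1$, Theorem
\ref{main}(ii) gives the target $\JJ^2$. We now check that the target cannot
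be replaced by $\JJ^0$.

\begin{proposition}
There is a T-dual pair such that, for every $L$ and $\Gamma$,
\[
LT\big(\JJ^1(Z,H;L,\Gamma)\big)\not\subseteq\JJ^0(\hat Z,\hat H;L,\Gamma).
\]
\end{proposition}

\begin{proof}
Take $X=(\R/\Z)^6$ with a volume form $\sigma$ of integral $1$, the product
bundles with their product connections, and $H=\hat H=0$. Let $E_4$ be the
Eisenstein series of weight $4$. The series
\[
\omega=E_4(\tau)\,A\wedge\sigma\cdot y^0
\]
has degree $7$ and weight $4=\frac{7+1}2$, so its class lies in $\JJ^1$. Its
image is $LT_*\omega=E_4(\tau)\,\sigma\cdot y^0$.

Suppose that the class of the image lies in $\JJ^0$. Then it has a
representative whose degree $6$ component is the expansion of a Jacobi form
of weight $3$. Integrate this component over $X\times\{0\}\subset\hat Z$. By
Stokes' theorem the result is $E_4(\tau)\,y^0$, so $E_4$ has weight $3$ as
well as weight $4$ under $\Gamma$. Hence $c\tau+d$ is identically $1$ for
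every element of $\Gamma$. This is impossible, because a subgroup of finite
index contains an element with $c\neq0$.
\end{proof}

\begin{remark}
For infinite series, discarding level zero does not remove the problem. Take
$X=(\R/\Z)^4$ and $\omega=\wp'(z,\tau)\,A\wedge\sigma$, where $\wp'$ is the
$z$-derivative of the Weierstrass function, expanded for $|q|<|y|<1$. This
series has no $y^0$ term, and it has degree $5$ and weight $3$. Its image
$\wp'\sigma$ has degree $4$ and weight $3$, whereas $\JJ^0$ requires weight
$2$.
\end{remark}

\appendix

\section{Invariant representatives}

The following fact is standard (see \cite{BEM} and \cite[Remark 2.1]{HM21}).
We include its proof for completeness.

\begin{lemma}\label{inv}
Let $H$ be an invariant closed $3$-form on $Z$ and let $m\in\Z$. Every
$(d+mH)$-closed form $\omega$ is cohomologous to its average $\av\omega$ over
$\T$.
\end{lemma}

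\begin{proof}
Let $R_t$ denote the action of $t\in\T$. For a $d$-closed form $\alpha$,
Cartan's formula gives
\[
\alpha-\av\alpha=d\beta,\qquad
\beta=\int_0^1(t-1)\,R_t^*\iota\alpha\,dt .
\]
If $\av\alpha=0$, then also $\av\beta=0$.

Averaging commutes with $d+mH$, so $\omega'=\omega-\av\omega$ is
$(d+mH)$-closed with average zero. Its component $\alpha$ of lowest degree is
$d$-closed with average zero. With $\beta$ as above, $\omega'-(d+mH)\beta$ is
again $(d+mH)$-closed with average zero, and it begins in a higher degree.
After finitely many such steps nothing remains, so $\omega'$ is
$(d+mH)$-exact.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BEM}
P. Bouwknegt, J. Evslin and V. Mathai,
{\em T-duality: topology change from $H$-flux},
Comm. Math. Phys. {\bf 249} (2004), 383--415.

\bibitem{CG}
G. R. Cavalcanti and M. Gualtieri,
{\em Generalized complex geometry and T-duality},
arXiv:1106.1747.

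\bibitem{CFL}
M. Coloma, D. Fiorenza and E. Landi,
{\em A very short note on the (rational) graded Hori map},
arXiv:2003.13066.

\bibitem{EZ}
M. Eichler and D. Zagier,
{\em The Theory of Jacobi Forms},
Progress in Mathematics {\bf 55}, Birkh\"auser, 1985.

\bibitem{HM21}
F. Han and V. Mathai,
{\em T-duality, Jacobi forms and Witten gerbe modules},
Adv. Theor. Math. Phys. {\bf 25} (2021), 1235--1266; arXiv:2001.00322.

\bibitem{HM24}
F. Han and V. Mathai,
{\em T-duality with $H$-flux for $2d$ $\sigma$-models},
Comm. Math. Phys. {\bf 405} (2024), Paper No. 294; arXiv:2207.03134.

\bibitem{HM25}
F. Han and V. Mathai,
{\em Loop Hori formulae for T-duality and twisted Bismut-Chern character},
arXiv:2504.20358.

\bibitem{HM26}
F. Han and V. Mathai,
{\em Brane space localization and genus-0 T-duality with $H$-flux},
arXiv:2610.12825.

\end{thebibliography}

\end{document}
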